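\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\irr}{\chi'_{\rm irr}}

\begin{document}

\title{A short proof that the irregular chromatic index is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a graph \textit{locally irregular} when the two ends of each edge differ in degree. If the edges of $G$ can be partitioned into locally irregular subgraphs, let $\irr(G)$ be the minimum number of parts. Bensmail, Merker, and Thomassen proved that this number never exceeds $328$, and Lintzmayer, Mota, Sambinelli, and dos Santos recently lowered the bound to $18$.

We give a short, self-contained proof of the theorem of Bensmail, Merker, and Thomassen, with $46$ in place of $328$. It uses only greedy choices and the correction of parities along a spanning tree.
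\end{abstract}

\section{Introduction}

We call a graph \textit{locally irregular} when the two ends of each edge differ in degree. Interest in this property goes back to the 1-2-3 Conjecture of Karo\'nski, {\L}uczak, and Thomason~\cite{KLT04}, now a theorem of Keusch~\cite{Keu24}, in which it is achieved by multiplying edges. Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak~\cite{BBPW15} proposed to partition the edges instead. A graph $G$ is \textit{decomposable} if it is an edge-disjoint union of locally irregular graphs, and the minimum number of graphs in such a union is its \textit{irregular chromatic index} $\irr(G)$.

It was conjectured in~\cite{BBPW15} that three graphs always suffice. Przyby{\l}o~\cite{Prz16} confirmed this for minimum degree at least $10^{10}$, while Sedlar and \v{S}krekovski~\cite{SS21} found a graph that needs four. The first constant bound for all decomposable graphs is due to Bensmail, Merker, and Thomassen.

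\begin{theorem}[\cite{BMT17}]\label{thm-bmt}
Every decomposable graph $G$ satisfies $\irr(G)\leq 328$.
\end{theorem}

Their proof applies Przyby{\l}o's probabilistic theorem to a part of large minimum degree, and splits the remaining degenerate part into bipartite graphs. Lu\v{z}ar, Przyby{\l}o, and Sot\'ak~\cite{LPS18} improved the bipartite step by means of parity edge-colourings and obtained $220$.

The work closest to ours is that of Lintzmayer, Mota, Sambinelli, and dos Santos~\cite{LMSS26}, who reach $18$ without Przyby{\l}o's theorem. They partition the vertices into six classes with as many crossing edges as possible, and cover the edges inside the classes by three locally irregular graphs, which borrow some crossing edges. Much of their effort goes into keeping the $6$-colourable remainder connected and of even size. For connectivity they prove a submodular selection lemma. For the parity they use orientations with forbidden in-degrees, Hall's theorem, and a case analysis. To decompose the remainder, they build on results of~\cite{BMT17} and~\cite{LPS18}.

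Our aim is a simple proof of Theorem~\ref{thm-bmt} that relies on no earlier result. It gives the constant $46$, and so does not improve on~\cite{LMSS26} numerically. We follow the overall plan of~\cite{LMSS26}, but choose the six classes greedily and let each vertex borrow only edges to earlier vertices. No edge is then borrowed twice, and the remainder stays connected because each vertex keeps at least half of its edges to earlier vertices. The same fact shows that the remainder is decomposable, so the parity of its size need not be controlled.

There are three steps. In Section~2 we delete one locally irregular subgraph and orient the other edges so that all out-degrees are even. In Section~3 we deduce that $\irr(G)\leq 7k+1$ for decomposable $k$-colourable graphs. In Section~4 we reduce the general case to $k=6$ at the cost of three more subgraphs, for a total of $3+7\cdot 6+1=46$. Section~5 notes that this total drops to $19$ if one lemma of~\cite{LMSS26} is quoted.

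Graphs are finite and simple, and multigraphs may have parallel edges but no loops. The \textit{size} of a graph is its number of edges. Decompositions partition the edge set, and their members may be edgeless. Note that $G$ is decomposable exactly when all its components are, and that $\irr(G)$ is then the maximum over the components.

\section{Reduction to even orientations}

We begin with a standard fact.

\begin{lemma}\label{lem-tree}
Let $T$ be a spanning tree of a multigraph $M$, let $r$ be a vertex, and prescribe a parity at each vertex other than $r$.
\begin{enumerate}
\item[(a)] Every orientation of $M-E(T)$ extends to an orientation of $M$ in which the out-degree of each $v\neq r$ has the prescribed parity.
\item[(b)] There is a set $F\subseteq E(T)$ such that the degree of each $v\neq r$ in $M-F$ has the prescribed parity.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$ at $r$ and visit the other vertices, children before parents. When $v$ is visited, the edge to its parent is the only undecided edge at $v$. Choose the direction of this edge in (a), or whether to delete it in (b), so that $v$ gets the prescribed parity.
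\end{proof}

An orientation is \textit{even} if all out-degrees are even. Since the out-degrees add up to the size, Lemma~\ref{lem-tree}(a) gives an even orientation of every connected graph of even size.

The next lemma is a reformulation of~\cite[Theorem~2.3]{BMT17}. We replace the structural analysis given there by a merging argument.

\begin{lemma}\label{lem-even}
Every connected decomposable graph $G$ has a locally irregular subgraph $H$ such that $G-E(H)$ has an even orientation.
\end{lemma}

\begin{proof}
Since $G$ is decomposable, it has a decomposition into connected pieces in which every piece of odd size is locally irregular. Take one with the fewest pieces.

Suppose that two pieces have odd size. As $G$ is connected, there is a sequence of pieces leading from one piece of odd size to another, in which consecutive pieces share a vertex. In a shortest such sequence, the pieces are distinct and the inner ones have even size. The union of the sequence is thus connected and of even size. Making it a single piece contradicts minimality.

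So at most one piece has odd size. Let $H$ be this piece, or an edgeless graph if there is none, and give each of the other pieces an even orientation.
\end{proof}

\section{Locally irregular decompositions of $k$-colourable graphs}

As in~\cite{BMT17,LPS18}, we separate the degrees at the ends of an edge by their parity. Call a multigraph \textit{odd} if each of its degrees is zero or odd. Pyber~\cite{Pyb91} showed that every graph decomposes into four odd subgraphs, and Lu\v{z}ar, Petru\v{s}evski, and \v{S}krekovski~\cite{LPS15} that six suffice for multigraphs. Allowing seven makes the familiar spanning tree argument very short.

\begin{lemma}\label{lem-odd}
Every multigraph $M$ decomposes into seven odd subgraphs.
\end{lemma}

\begin{proof}
First, a forest decomposes into two odd subgraphs, red and blue. Root each nontrivial component at a leaf, colour the edge there red, and work away from the root. At each later vertex, give the edges to the children the colour of the edge to the parent if their number is even, and the other colour if it is odd.

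We may assume that $M$ is connected and has an edge. Let $r$ be a leaf of a spanning tree $T$, and let $S$ be the set of edges at $r$ that are not in $T$. By Lemma~\ref{lem-tree}(b) applied to $M-S$, there is a set $F\subseteq E(T)$ such that every $v\neq r$ has odd degree in $M-S-F$. The degree of $r$ there is at most $1$, so $M-S-F$ is odd.

Let $S'$ consist of one edge from each parallel class of $S$ that has positive even size. Then $F$ and $S'$ are forests, and each decomposes into two odd subgraphs. So does $S\setminus S'$: it arises from a star by replacing each edge with an odd number of parallel copies, and we give the copies the colour of that edge. This makes $1+3\cdot 2=7$ subgraphs.
\end{proof}

We now split an even orientation according to the colour classes of the vertices, as in~\cite[Lemma~3.3]{LMSS26}.

\begin{theorem}\label{thm-col}
If $G$ is decomposable and $k$-colourable, then $\irr(G)\leq 7k+1$.
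\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Take $H$ and an even orientation of $G-E(H)$ from Lemma~\ref{lem-even}, and partition $V(G)$ into $k$ independent sets. It suffices to show, for each such set $A$, that the edges with tail in $A$ decompose into seven locally irregular graphs.

Split the out-edges of each $v\in A$ into pairs. Represent each pair $vx,vy$ by its own edge $xy$ in a multigraph $M$ on $V(G)\setminus A$. No loop arises, since $G$ is simple. Decompose $M$ by Lemma~\ref{lem-odd}, and replace each edge of $M$ by the pair it represents. In each of the seven resulting graphs, every edge joins a vertex of even degree in $A$ to a vertex of odd degree outside $A$.
\end{proof}

\section{Locally irregular decompositions of arbitrary graphs}

We shall select one edge from each of several pairs by orienting an auxiliary multigraph. This device appears in~\cite[Lemma~2.4]{LMSS26}, and the following is a variant of~\cite[Lemma~2.1(ii)]{LMSS26}.

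\begin{lemma}\label{lem-orient}
Every multigraph has an orientation in which each out-degree is zero or odd.
\end{lemma}

\begin{proof}
In each nontrivial component, take a leaf $r$ of a spanning tree. Direct the non-tree edges at $r$ towards $r$, and the other non-tree edges arbitrarily. Use Lemma~\ref{lem-tree}(a) to make the out-degree of every $v\neq r$ odd. The out-degree of $r$ is at most $1$.
\end{proof}

\begin{theorem}\label{thm-reduce}
Every connected decomposable graph $G$ decomposes into three locally irregular graphs and a decomposable $6$-colourable graph.
\end{theorem}

\begin{proof}
Order the vertices so that each one except the first has an earlier neighbour. The \textit{back edges} of $v$ are the edges joining $v$ to earlier vertices. Thus every edge is a back edge of exactly one vertex. Following the order, distribute the vertices among classes $V_1,\dots,V_6$, putting each $v$ into a class that contains the fewest of its earlier neighbours. Let $m(v)$ be this least number. Then $v$ has exactly $m(v)$ back edges into its own class, and at least $m(v)$ into each other class.

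\medskip
\noindent\textit{The three locally irregular graphs.}
Fix $i\in\{1,2,3\}$, and put
\[
A=V_{2i-1}\cup V_{2i},\qquad J=G[V_{2i-1}]\cup G[V_{2i}].
\]
For each $v\in A$ in order, choose $t(v)\in\{0,1,\dots,2m(v)\}$ such that
\begin{enumerate}
\item[(1)] $t(v)=0$ or $d_J(v)+t(v)$ is even, and
\item[(2)] $d_J(v)+t(v)\neq d_J(u)+t(u)$ for every earlier neighbour $u$ of $v$ in $J$.
\end{enumerate}
This is possible because (1) allows $m(v)+1$ values and (2) excludes at most $m(v)$.

Each $v\in A$ has at least $4m(v)\geq 2t(v)$ back edges leaving $A$. Form $t(v)$ disjoint pairs of them, and represent each pair $vx,vy$ by its own edge $xy$ in a multigraph $M$ on $V(G)\setminus A$. Orient $M$ by Lemma~\ref{lem-orient}. From the pair $vx,vy$, select $vx$ if the representing edge has tail $x$, and $vy$ otherwise. Let $H_i$ consist of $J$ and the selected edges.

In $H_i$, a vertex $v\in A$ has degree $d_J(v)+t(v)$, and the degree of a vertex outside $A$ is its out-degree in $M$. The ends of an edge of $J$ have different degrees by (2). If $vx$ is a selected edge with $v\in A$, then $t(v)>0$, so $v$ has even degree by (1), whereas the degree of $x$ is positive and hence odd. So $H_i$ is locally irregular.

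\medskip
\noindent\textit{The remainder.}
Every edge of $H_i$ is a back edge of a vertex in $V_{2i-1}\cup V_{2i}$, so $H_1,H_2,H_3$ are edge-disjoint. Delete their edges from $G$ to obtain $R$. The six classes are independent in $R$, and it remains to check that $R$ is decomposable. If $m(v)=0$ for all $v$, then $R=G$ and we are done. So let $r$ be a vertex with $m(r)\geq 1$.

A vertex $v$ has at least $6m(v)$ back edges and loses $m(v)+t(v)\leq 3m(v)$ of them, so it keeps at least half. We can therefore choose one back edge in $R$ for every vertex except the first, and these edges form a spanning tree $T$ of $R$. The vertex $r$ keeps at least three back edges, only one of which is in $T$. Direct two others away from $r$. By Lemma~\ref{lem-tree}(a), this extends to an orientation of $R$ in which every $v\neq r$ has even out-degree. No vertex now has out-degree $1$, so grouping the edges by their tails decomposes $R$ into stars with at least two edges each. Such stars are locally irregular.
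\end{proof}

This brings us to the main result, which implies Theorem~\ref{thm-bmt}.

\begin{theorem}\label{thm-main}
Every decomposable graph $G$ satisfies $\irr(G)\leq 46$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Theorems~\ref{thm-reduce} and~\ref{thm-col} then give
\[
\irr(G)\leq 3+(7\cdot 6+1)=46.\qedhere
\]
\end{proof}

\section{Lowering the constant}

Almost all of the gap between $46$ and $18$ comes from Theorem~\ref{thm-col}, where we preferred a short argument to a good constant. By~\cite[Lemma~3.4]{LMSS26}, every decomposable $6$-colourable graph has irregular chromatic index at most $16$. Together with Theorem~\ref{thm-reduce}, this gives $\irr(G)\leq 19$ for every decomposable graph $G$. Thus the greedy reduction costs only one subgraph more than the reduction in~\cite{LMSS26}.

\begin{thebibliography}{10}

\bibitem{BBPW15}
O.~Baudon, J.~Bensmail, J.~Przyby{\l}o, and M.~Wo\'zniak.
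On decomposing regular graphs into locally irregular subgraphs.
\textit{European J. Combin.}, 49:90--104, 2015.

\bibitem{BMT17}
J.~Bensmail, M.~Merker, and C.~Thomassen.
Decomposing graphs into a constant number of locally irregular subgraphs.
\textit{European J. Combin.}, 60:124--134, 2017.

\bibitem{KLT04}
M.~Karo\'nski, T.~{\L}uczak, and A.~Thomason.
Edge weights and vertex colours.
\textit{J. Combin. Theory Ser. B}, 91:151--157, 2004.

\bibitem{Keu24}
R.~Keusch.
A solution to the 1-2-3 conjecture.
\textit{J. Combin. Theory Ser. B}, 166:183--202, 2024.

\bibitem{LMSS26}
C.~N.~Lintzmayer, G.~O.~Mota, M.~Sambinelli, and V.~F.~dos Santos.
An 18-colour bound for locally irregular decompositions.
arXiv:2609.09355, 2026.

\bibitem{LPS15}
B.~Lu\v{z}ar, M.~Petru\v{s}evski, and R.~\v{S}krekovski.
Odd edge coloring of graphs.
\textit{Ars Math. Contemp.}, 9, 2015.

\bibitem{LPS18}
B.~Lu\v{z}ar, J.~Przyby{\l}o, and R.~Sot\'ak.
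New bounds for locally irregular chromatic index of bipartite and subcubic graphs.
\textit{J. Comb. Optim.}, 36:1425--1438, 2018.

\bibitem{Prz16}
J.~Przyby{\l}o.
On decomposing graphs of large minimum degree into locally irregular subgraphs.
\textit{Electron. J. Combin.}, 23(2):P2.31, 2016.

\bibitem{Pyb91}
L.~Pyber.
Covering the edges of a graph by \dots.
In \textit{Sets, Graphs and Numbers (Budapest, 1991)}, Colloq. Math. Soc. J\'anos Bolyai 60, pages 583--610.

\bibitem{SS21}
J.~Sedlar and R.~\v{S}krekovski.
Remarks on the Local Irregularity Conjecture.
\textit{Mathematics}, 9(24):3209, 2021.

\end{thebibliography}

\end{document}
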